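\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\hth}{\hat{\theta}}
\newcommand{\spbp}{\sqrt{-1}\partial\bar{\partial}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cL}{\mathcal{L}}
\numberwithin{equation}{section}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue}

\begin{document}
\title[The deformed Hermitian Yang-Mills equation on three-folds]{A short existence proof for the deformed Hermitian Yang-Mills equation on three-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pingali's theorem that, on a compact K\"ahler three-fold, the deformed Hermitian Yang-Mills equation with phase $\hth\in(\frac{\pi}{2},\frac{3\pi}{2})$ is solvable whenever it has a subsolution. After normalisation, the equation expresses each eigenvalue as a log-convex function of the other two. This yields a Laplacian estimate with no gradient term, which in turn implies the $C^0$ estimate. No blow-up argument or Liouville theorem is needed.
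\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $L$ be a holomorphic line bundle on a compact connected K\"ahler manifold $(X,\omega)$ of dimension $n$. The deformed Hermitian Yang-Mills equation, which comes from mirror symmetry and whose analysis was begun by Jacob and Yau \cite{JY}, asks for a metric $h$ on $L$ whose Chern curvature $\Theta$ satisfies
\begin{equation}\label{dhym}
\mathrm{Im}\,(\omega-\Theta)^n=\tan(\hth)\,\mathrm{Re}\,(\omega-\Theta)^n .
\end{equation}
The phase $\hth$ is always understood to be a constant for which the two sides have the same integral. In terms of the eigenvalues $a_k$ of $\sqrt{-1}\Theta$ relative to $\omega$, the equation says that $\sum_k\arctan a_k\equiv\hth$ modulo $\pi$. The basic existence result is the following; we quote it only for context.

\begin{theorem}[Collins-Jacob-Yau \cite{CJY}]
Let $\hth\in(\frac{(n-2)\pi}{2},\frac{n\pi}{2})$. If \eqref{dhym} has a subsolution whose eigenvalues also satisfy $\sum_k\arctan a_k>\frac{(n-2)\pi}{2}$, then it has a smooth solution.
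\end{theorem}

For $n=3$, a metric $h_0$ is a subsolution when the form $\Omega=\sqrt{-1}\Theta_{h_0}-\tan(\hth)\,\omega$ satisfies
\begin{equation}\label{subsolution}
\Omega>0,\qquad \Omega^2-\sec^2(\hth)\,\omega^2>0 .
\end{equation}
Pingali showed that nothing more needs to be assumed in this dimension. Our purpose is to give a simpler proof of his theorem.

\begin{theorem}[Pingali \cite{P}]\label{main}
Suppose that $n=3$ and $\hth\in(\frac{\pi}{2},\frac{3\pi}{2})$. If some Hermitian metric $h_0$ on $L$ satisfies \eqref{subsolution}, then \eqref{dhym} has a smooth solution. This solution satisfies $\sum_k\arctan a_k=\hth$.
\end{theorem}

Other proofs, and extensions to higher dimensions, come from the work of Chen \cite{Chen}, Lin \cite{Lin1,Lin3} and Fang-Ma \cite{FM2}. Like \cite{CJY} and \cite{P}, these papers bound the Laplacian of the potential $\phi$ in three steps: a separate $C^0$ estimate, an estimate of the form $\Delta\phi\leq C(1+\sup|\nabla\phi|^2)$, and a blow-up argument resting on a Liouville theorem of Dinew-Ko{\l}odziej type \cite{DK}. We replace these steps with one application of the maximum principle, followed by a mean value inequality. All phases are treated at once, and the continuity path starts at an explicit solution. Beyond standard linear theory and the implicit function theorem, the only analytic result we quote is the interior Evans-Krylov estimate.

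As in \cite{P}, we first pass to a generalised Monge-Amp\`ere equation. Put $\beta=\sqrt{-1}\Theta$ and $T=\tan(\hth)$. The right-hand side of \eqref{dhym} minus the left-hand side is
\[
\beta^3-3T\omega\beta^2-3\omega^2\beta+T\omega^3
=(\beta-T\omega)^3-3\sec^2(\hth)\,\omega^2(\beta-T\omega)-2T\sec^2(\hth)\,\omega^3 .
\]
Set $\chi=|\cos\hth|\,\Omega$ and $c=-2\sin\hth$, and note that $c>-2$. For $h=h_0e^{-\phi/|\cos\hth|}$, Equation \eqref{dhym} becomes
\begin{equation}\label{gma}
(\chi+\spbp\phi)^3-3\omega^2(\chi+\spbp\phi)=c\,\omega^3,
\end{equation}
and the two sides again have the same integral. Call a real $(1,1)$-form $\eta$ \emph{admissible} if $\eta>0$ and $\eta^2-\omega^2>0$. Equivalently, its eigenvalues relative to $\omega$ satisfy $\lambda_j>0$ and $\lambda_j\lambda_k>1$ for $j\neq k$. Condition \eqref{subsolution} says that $\chi$ is admissible.

Section \ref{sec:open} sets up a continuity path for \eqref{gma}. Section \ref{sec:est} proves the log-convexity property (Lemma \ref{logconvex}) and deduces the Laplacian and $C^0$ estimates from it. Section \ref{sec:end} uses the same lemma to obtain higher order estimates.

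\begin{remark}
Several ingredients are borrowed. Moving the cohomology class while adjusting the constant term is Chen's method \cite{Chen}, also used in \cite{FM2}. Convexity of the level sets is known \cite{Yuan,P,Lin2}. Lemma \ref{logconvex} is a close relative of the quotient concavity inequalities of \cite{FM1}, and its proof by comparing roots is in the spirit of G{\aa}rding \cite{Gar}. Bounding the Laplacian by $Ce^{A(\phi-\inf\phi)}$ before bounding $\phi$ goes back to Yau \cite{Yau}, and was done for the $J$-flow in \cite{Wei,SW}. Gradient-free estimates are also known for inverse $\sigma_k$ equations \cite{FLM}, through a strong concavity inequality similar to \eqref{strong}, and for hypercritical phase (see \cite{CL}). Our use of the subsolution follows Guan \cite{Guan} and Sz\'ekelyhidi \cite{Sz}, and the reduction to the real Evans-Krylov theorem is a variant of \cite{Wang,TWWY}. The point of this paper is that Lemma \ref{logconvex} makes Yau's scheme work for every $c>-2$, including the mixed sign case $c<0$.
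\end{remark}

\section{The continuity path - Openness}\label{sec:open}
Fix a constant $K$ with $K\omega>\chi$, and let $\chi_t=t\chi+(1-t)K\omega$ for $0\leq t\leq1$. Since $\chi_t\geq\chi$, each $\chi_t$ is admissible. Consider the equation
\begin{equation}\label{path}
\eta^3-3\omega^2\eta=c_t\,\omega^3,\qquad \eta=\chi_t+\spbp\phi\ \text{ admissible},
\end{equation}
where the constant $c_t$ is defined by $c_t\int\omega^3=\int(\chi_t^3-3\omega^2\chi_t)$. At $t=1$ this is \eqref{gma}.

\begin{lemma}\label{ct}
For all $t\in[0,1]$ we have $-2<c\leq c_t\leq K^3-3K$.
\end{lemma}
\begin{proof}
We have $c_0=K^3-3K$, $c_1=c$, and
\[
\frac{dc_t}{dt}\int\omega^3=-3\int(\chi_t^2-\omega^2)(K\omega-\chi)<0 .\qedhere
\]
\end{proof}

Let $S$ be the set of $t\in[0,1]$ for which \eqref{path} has a smooth solution. Taking $\phi=0$ shows that $0\in S$.

\begin{lemma}\label{open}
$S$ is open in $[0,1]$.
\end{lemma}
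\begin{proof}
Fix $0<\alpha<1$. By the choice of $c_t$, the map $\phi\mapsto(\eta^3-3\omega^2\eta)/\omega^3-c_t$ sends $C^{3,\alpha}(X)/\mathbb{R}$ to the functions of mean zero in $C^{1,\alpha}(X)$. Its derivative at a solution is
\[
u\mapsto 3(\eta^2-\omega^2)\wedge\spbp u\,/\,\omega^3 .
\]
The form $\eta^2-\omega^2$ is closed and positive. So this operator is self-adjoint and elliptic, its kernel consists of the constants, and it is an isomorphism between the two spaces. The implicit function theorem gives solutions for nearby $t$. They are admissible because admissibility is an open condition, and smooth by elliptic regularity.
\end{proof}

\section{Laplacian and $C^0$ estimates}\label{sec:est}
Let $p(\lambda)=\lambda_1\lambda_2\lambda_3-\lambda_1-\lambda_2-\lambda_3$, and denote its partial derivatives by subscripts. Thus, for $\{j,k,l\}=\{1,2,3\}$,
\[
p_j=\lambda_k\lambda_l-1,\qquad p_{jk}=\lambda_l,\qquad p_{jj}=0 .
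\]
In terms of the eigenvalues of $\eta$, Equation \eqref{path} reads $p(\lambda)=c_t$, or
\begin{equation}\label{pj}
\lambda_jp_j=\lambda_k+\lambda_l+c_t .
\end{equation}
Hence these eigenvalues, \emph{listed in any order}, give a point of the graph
\[
\Sigma_t=\{\lambda\in\mathbb{R}^3:\ (\lambda_2,\lambda_3)\in D,\ \lambda_1=g(\lambda_2,\lambda_3)\},
\qquad g(y,z)=\frac{y+z+c_t}{yz-1},
\]
over the convex domain $D=\{(y,z):y>0,\ yz>1\}$. On $D$ we have $y+z>2$, so Lemma \ref{ct} gives
\begin{equation}\label{numerator}
y+z+c_t>2+c>0 .
\end{equation}

\begin{lemma}\label{logconvex}
The function $\log g$ is convex on $D$. Consequently, if $\lambda\in\Sigma_t$ and the derivatives of $p$ are evaluated at $\lambda$, then
\begin{align}
\sum_kp_k(\nu_k-\lambda_k)&\geq0&&\text{for all }\nu\in\Sigma_t,\label{tangent}\\
-\sum_{j\neq k}p_{jk}w_j\bar w_k&\geq\frac{p_1|w_1|^2}{\lambda_1}&&\text{for all }w\in\mathbb{C}^3\text{ with }\sum_kp_kw_k=0 .\label{strong}
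\end{align}
\end{lemma}
\begin{proof}
Take a line, parametrised by $s\in\mathbb{R}$, which is in $D$ at $s=0$. Let $\ell(s)$ and $q(s)$ be the restrictions to it of $y+z+c_t$ and $yz-1$. Since $D$ lies in a quadrant, the line meets $\partial D$, where $q$ vanishes. As $q$ has degree at most two, we can therefore write
\[
q(s)=q(0)(1+r_1s)(1+r_2s),\qquad \ell(s)=\ell(0)(1+rs),
\]
with $r,r_1,r_2$ real, $|r_1|\geq|r_2|$ and $r_1\neq0$. For $|s|<1/|r_1|$ we have $q(s)\neq0$, so the line stays in $D$, and $\ell(s)>0$ by \eqref{numerator}. This forces $|r|\leq|r_1|$. Thus
\[
\big(\log(\ell/q)\big)''(0)=r_1^2+r_2^2-r^2\geq0,
\]
and $\log g$ is convex.

In particular $g$ is convex, so it lies above its tangent planes. Its gradient at $(\lambda_2,\lambda_3)$ is $-(p_2,p_3)/p_1$, and $p_1>0$. This proves \eqref{tangent}.

For \eqref{strong} we may assume that $w$ is real, by treating its real and imaginary parts separately. Let $G(s)=g(\lambda_2+sw_2,\lambda_3+sw_3)$, so that $p(G(s),\lambda_2+sw_2,\lambda_3+sw_3)=c_t$. Differentiating this identity once gives $G'(0)=w_1$. Differentiating it twice and using $(\log G)''\geq0$ gives
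\[
-\sum_{j\neq k}p_{jk}w_jw_k=p_1G''(0)\geq p_1\frac{G'(0)^2}{G(0)}=\frac{p_1w_1^2}{\lambda_1}.\qedhere
\]
\end{proof}

From now on $\phi$ is a smooth solution of \eqref{path}, normalised by $\inf\phi=0$. All constants are independent of $t$ and $\phi$, and $C$ may change from one occurrence to the next.

\begin{proposition}\label{laplacian}
There are constants $A,C>0$ such that $\eta\leq Ce^{A\phi}\omega$.
\end{proposition}
\begin{proof}
Order the eigenvalues of $\eta$ so that $\lambda_1\geq\lambda_2\geq\lambda_3$. Let $x_0$ be a maximum point of the continuous function $\log\lambda_1-A\phi$, where $A>0$ is fixed below. Since $\phi\geq0$, it is enough to show that $\lambda_1(x_0)\leq C$.

Take holomorphic normal coordinates for $\omega$ at $x_0$ in which $\eta_{j\bar k}(x_0)=\lambda_j\delta_{jk}$. Indices after a comma denote partial derivatives. We have $\eta_{1\bar1}/\omega_{1\bar1}\leq\lambda_1$, with equality at $x_0$. So the smooth function $\log(\eta_{1\bar1}/\omega_{1\bar1})-A\phi$ also has a local maximum at $x_0$. All computations below are at this point. Put $\cL u=\sum_kp_ku_{,k\bar k}$. Since every $p_k$ is positive,
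\begin{equation}\label{max}
0\geq\cL\log(\eta_{1\bar1}/\omega_{1\bar1})-A\,\cL\phi .
\end{equation}

We begin with the first term. The equation is $\det N-\tr N=c_t$, where $N$ is the matrix $(\eta_{j\bar k})(\omega_{j\bar k})^{-1}$. Applying $\partial_1$ gives $\sum_kp_k\eta_{k\bar k,1}=0$, and applying $\partial_1\partial_{\bar1}$ gives
\[
\sum_kp_k\big(\eta_{k\bar k,1\bar1}-\lambda_k\omega_{k\bar k,1\bar1}\big)
=-\sum_{j\neq k}p_{jk}\,\eta_{j\bar j,1}\overline{\eta_{k\bar k,1}}
+\sum_{j\neq k}p_{jk}|\eta_{j\bar k,1}|^2 .
\]
By \eqref{strong}, the first term on the right is at least $p_1|\eta_{1\bar1,1}|^2/\lambda_1$. In the last sum we keep only the terms with $k=1$, for which $p_{j1}=(p_j+1)/\lambda_1>p_j/\lambda_1$. Because $\eta$ is closed, $\eta_{j\bar1,1}=\eta_{1\bar1,j}$ and $\eta_{k\bar k,1\bar1}=\eta_{1\bar1,k\bar k}$. Therefore
\[
\cL\eta_{1\bar1}\geq\frac{1}{\lambda_1}\sum_jp_j|\eta_{1\bar1,j}|^2+\sum_kp_k\lambda_k\,\omega_{k\bar k,1\bar1}.
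\]
Now $\cL\log\eta_{1\bar1}=\lambda_1^{-1}\cL\eta_{1\bar1}-\lambda_1^{-2}\sum_jp_j|\eta_{1\bar1,j}|^2$, so the third order terms cancel and
\begin{equation}\label{first}
\cL\log(\eta_{1\bar1}/\omega_{1\bar1})
\geq\sum_kp_k\Big(\frac{\lambda_k}{\lambda_1}\omega_{k\bar k,1\bar1}-\omega_{1\bar1,k\bar k}\Big)
\geq-B(p_1+p_2+p_3),
\end{equation}
where $B>0$ depends only on the curvature of $\omega$.

For the second term of \eqref{max} we use the subsolution. In every unitary frame at every point of $X$, admissibility of $\chi$ gives $\chi_{2\bar2}>0$ and $\chi_{2\bar2}\chi_{3\bar3}-|\chi_{2\bar3}|^2>1$. So the pairs $(\chi_{2\bar2},\chi_{3\bar3})$ range over a compact subset of $D$. As $c_t$ is bounded, there are constants $\epsilon,R>0$, independent of $t$, the point and the frame, such that
\[
(\nu_2,\nu_3):=(\chi_{2\bar2}-2\epsilon,\ \chi_{3\bar3}-2\epsilon)\in D,
\qquad \nu_1:=g(\nu_2,\nu_3)\leq R .
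\]
Then $\nu\in\Sigma_t$. Using $\chi_t\geq\chi>0$ and \eqref{tangent}, we find
\begin{equation}\label{second}
-\cL\phi\geq\sum_kp_k(\chi_{k\bar k}-\lambda_k)\geq\sum_kp_k(\chi_{k\bar k}-\nu_k)\geq2\epsilon(p_2+p_3)-Rp_1 .
\end{equation}

Choose $A=B/\epsilon$. Then \eqref{max}, \eqref{first} and \eqref{second} give
\[
B(p_2+p_3)\leq(B+AR)\,p_1 .
\]
Since $\lambda_2\lambda_3>1$, we have $\lambda_1\geq\lambda_2>1$. Hence $p_3>\lambda_1-1$, while $p_1\leq2+|c_t|$ by \eqref{pj}. It follows that $\lambda_1(x_0)\leq C$.
\end{proof}

\begin{proposition}\label{czero}
We have $0\leq\phi\leq C$, and hence $0<\eta\leq C\omega$.
\end{proposition}
\begin{proof}
Let $\Delta=\tr_\omega\spbp$. Since $\Delta\phi=\tr_\omega\eta-\tr_\omega\chi_t$, Proposition \ref{laplacian} gives
\[
\Delta\phi\geq-C_1,\qquad \Delta e^{-A\phi}\geq-Ae^{-A\phi}\Delta\phi\geq-C_1
\]
for some $C_1>0$. Let $H_s$ be the heat kernel of $\Delta$ with respect to $\omega^3$. For each $s>0$ it is smooth and positive on $X\times X$. If $\Delta u\geq-C_1$, then $\partial_se^{s\Delta}u=e^{s\Delta}\Delta u\geq-C_1$, and so
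\[
u(x)\leq C_1s+\int H_s(x,\cdot)\,u\,\omega^3 .
\]
Let $m=\sup\phi$. We apply this inequality at a maximum point of $u$, first with $u=\phi-m$ and $s=1$, and then with $u=e^{-A\phi}$ and $s=s_0:=1/(2C_1)$. The two maxima are $0$ and $1$, so
\[
\int(m-\phi)\,\omega^3\leq\frac{C_1}{\min H_1},\qquad
\int e^{-A\phi}\,\omega^3\geq\frac{1}{2\max H_{s_0}} .
\]
Finally,
\[
me^{-A\phi}=(m-\phi)e^{-A\phi}+\phi e^{-A\phi}\leq(m-\phi)+\frac1A ,
\]
and integrating over $X$ gives $m\leq C$.
\end{proof}

Together with \eqref{pj} and \eqref{numerator}, the bound $0<\eta\leq C\omega$ yields uniform ellipticity:
\begin{equation}\label{elliptic}
C^{-1}\leq p_k\leq C\qquad(k=1,2,3).
\end{equation}

\section{Higher order estimates and end of the proof}\label{sec:end}
We use the Evans-Krylov theorem in its standard form for Bellman equations; see \cite[Theorems 6.6 and 8.1]{CC}.

\begin{theorem}\label{EK}
Let $u$ be a bounded $C^2$ function on the unit ball $B_1\subset\mathbb{R}^d$ satisfying
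\[
\inf_{y\in Y}\Big(\sum_{i,j}a_y^{ij}(x)\,\partial_i\partial_ju(x)+f_y(x)\Big)=0,
\]
where $Y$ is any index set. Suppose that $\Lambda^{-1}I\leq(a^{ij}_y)\leq\Lambda I$ and $\|a^{ij}_y\|_{C^1}+\|f_y\|_{C^1}\leq\Lambda$ for all $y\in Y$. Then $\|u\|_{C^{2,\alpha}(B_{1/2})}\leq C(1+\|u\|_{C^0(B_1)})$, where $\alpha\in(0,1)$ and $C$ depend only on $d$ and $\Lambda$.
\end{theorem}

\begin{proposition}\label{holder}
There is an $\alpha\in(0,1)$ such that $\|\phi\|_{C^{2,\alpha}(X)}\leq C$.
\end{proposition}
\begin{proof}
Work on a holomorphic coordinate ball $B_1$, with the coordinates and a smooth $\omega$-unitary frame defined on a neighbourhood of its closure. Let $M(x)$ be the Hermitian matrix of $\eta$ in this frame, and let $Q=(\det M)M^{-1}-I$. The eigenvalues of $Q$ are the $p_k$. We claim that
\begin{equation}\label{bellman}
\inf_{y\in B_1}\tr\big[Q(y)\big(M(x)-M(y)\big)\big]=0\qquad\text{for all }x\in B_1 .
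\end{equation}
The trace vanishes for $y=x$. For any other $y$, conjugate by a unitary matrix so that $M(y)=\mathrm{diag}(\lambda)$. The trace is then $\sum_kp_k(\lambda)(\mu_k-\lambda_k)$, where $\mu$ is the diagonal of $M(x)$. The diagonal of a Hermitian matrix is the image of its eigenvalue vector under a doubly stochastic matrix, and hence is a convex combination of permutations of that vector. For $M(x)$ all these permutations lie in $\Sigma_t$. So the trace is nonnegative by \eqref{tangent}, which proves \eqref{bellman}.

For fixed $y$, substitute $\eta=\chi_t+\spbp\phi$ in $M(x)$. In the underlying real coordinates, the trace in \eqref{bellman} takes the form $\sum a_y^{ij}(x)\partial_i\partial_j\phi(x)+f_y(x)$. The symbol of this operator at a real covector is the Hermitian form $Q(y)$ evaluated on the $(1,0)$-part of the covector. It is therefore uniformly elliptic by \eqref{elliptic}. The matrices $Q(y)$ and $M(y)$ are bounded, and $a^{ij}_y$ and $f_y$ depend on $x$ only through the frame and $\chi_t$. So their $C^1$ norms are uniformly bounded. Theorem \ref{EK} and Proposition \ref{czero} now bound $\phi$ in $C^{2,\alpha}(B_{1/2})$, and finitely many such balls cover $X$.
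\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{elliptic} and Proposition \ref{holder}, the linearisation of \eqref{path} is uniformly elliptic, with coefficients bounded in $C^\alpha$. Differentiating the equation and applying the Schauder estimates repeatedly, we bound $\phi$ in every $C^k$. If $t_i\in S$ and $t_i\to t$, a subsequence of the corresponding solutions therefore converges smoothly. The limit satisfies the equation at time $t$. It has $\lambda_j\geq0$ and, by \eqref{elliptic}, $\lambda_j\lambda_k\geq1+C^{-1}$ for $j\neq k$, so it is admissible. Thus $S$ is closed. Since $S$ is also open and contains $0$, it contains $1$. This solves \eqref{gma}, and hence \eqref{dhym}.

It remains to identify the branch. The eigenvalues of $\sqrt{-1}\Theta$ are $a_k=\tan\hth+\lambda_k/|\cos\hth|$, with $\lambda\in\Sigma_1$. Regard $\sum_k\arctan a_k$ as a function on the connected set $\Sigma_1$. By the computation leading to \eqref{gma} it takes values in $\hth+\pi\mathbb{Z}$, so it is constant. As $\lambda_2=\lambda_3\to\infty$ on $\Sigma_1$ we have $\lambda_1\to0$. The constant is therefore $\pi+\arctan(\tan\hth)=\hth$.
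\end{proof}

\end{document}
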